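\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\auc}{\mathcal{A}}
\newcommand{\chain}{\mathcal{D}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\OPT}{\mathrm{Opt}}
\newcommand{\SPA}{\mathsf{SPA}}
\newcommand{\Bend}{\operatorname{Bend}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Pareto-Efficient Multi-Buyer Mechanisms:\\
A Short Proof of the Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Babaioff, Chen, Chen and Feng characterized the Pareto frontier of seller revenue and buyers' surplus in single-item auctions with i.i.d.\ buyers whose hazard rate is monotone. Its extreme points are Vickrey auctions with a reserve and a restricted bidding space, and these parameters vary monotonically along the frontier.

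We give a short, self-contained proof of the full characterization. Every maximizer of a weighted sum of the two payoffs is sandwiched between two explicit auctions. One permits the bids where the ironed objective curve bends, and the other permits the bids where it touches the original curve. Moving the weights toward equality turns every touching point into a bend. These two facts replace the original construction of a continuous path of optimal mechanisms, and they need no condition on the hazard rate.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An auction both creates gains from trade and divides them. The auctions that maximize total welfare \citep{vic61}, the seller's revenue \citep{mye81} and the buyers' surplus \citep{HR08} are well understood. A designer who answers to both sides of the market needs more, namely the whole Pareto frontier of revenue and surplus.

\citet{BCCF26} recently described this frontier for one item and $n$ i.i.d.\ buyers whose hazard rate is non-decreasing (MHR) or non-increasing (anti-MHR). Its extreme points are \emph{indirect Vickrey auctions}, that is, Vickrey auctions in which only certain bids are permitted. The sets of permitted bids are nested on each side of the second-price auction.

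Finding \emph{one} optimal auction for a weighted sum of revenue and surplus is a standard application of ironing. The difficulty lies in ties. A single weight can support a whole segment of the frontier. Both ends of that segment must be identified, and the auctions chosen for different weights must be nested. Babaioff et al.\ handle this by constructing a continuous path of optimal mechanisms. They prove hemicontinuity of the optimal reserves, take one-sided limits of the ironed intervals, fill countably many jumps using a second parameter, and track the buyers' surplus along the path for each class of distributions. This suggests the following question.

\begin{quote}
\textbf{(Question)} \emph{Can the frontier be described one point at a time, without constructing a path along it?}
\end{quote}

\noindent
We show that it can.

\subsection{Our Contributions and Techniques}

\xhdr{A short proof of the characterization (Section~\ref{sec:frontier}).}
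We prove the three structure theorems of \citet[Theorems 3.4, 3.5 and 3.7]{BCCF26}, with their monotonicity claims and their corollaries on non-extreme points. They are collected in Theorem~\ref{thm:main}. As in the original proof, the lowest type's utility is normalized to zero. This is automatic when the support starts at zero. Appendix~\ref{apx:lowest} shows that otherwise the anti-MHR statements need the normalization and the MHR statement does not.

The proof passes through a statement that assumes neither smoothness nor a monotone hazard rate (Theorem~\ref{thm:general}). Babaioff et al.\ conjecture, in a footnote to their Section~3.2, that Pareto-optimal mechanisms may be much more complicated without their distributional assumptions. In fact, a lottery over two nested indirect Vickrey auctions still suffices.

\xhdr{Welfare of the bargaining solutions (Section~\ref{sec:bargaining}).}
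As a complement, we give one brief proof of their single-item, multi-buyer welfare bounds for the Kalai--Smorodinsky and Nash solutions. We do not revisit their additional results on multiple units, bilateral trade or approximation by posted prices.

\xhdr{Technique: bends and contact points.}
Fix a weight $\lambda$ on the buyers' surplus. Let $L_\lambda$ be the weighted payoff of a posted price, as a function of its quantile, and let $\bar L_\lambda$ be its least non-decreasing concave majorant. Let $B_\lambda$ be the set where $\bar L_\lambda$ bends, and let $C_\lambda\supseteq B_\lambda$ be the set where it touches $L_\lambda$. The proof has two steps.
\begin{itemize}[leftmargin=*]
\item \textbf{Sandwich.} Every optimal mechanism lies between the auctions whose permitted bids are given by $B_\lambda$ and by $C_\lambda$. These auctions are therefore the two ends of the optimal segment.
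\item \textbf{Nesting.} If $\mu$ is obtained by moving $\lambda$ toward $1/2$, then $C_\lambda\subseteq B_\mu$.
\end{itemize}
We take no limits of mechanisms and use no continuity in $\lambda$. The only theorem of auction theory that the characterization needs is Myerson's description of incentive compatibility.

\subsection{Related Work}

\xhdr{Pareto-efficient auctions.}
The closest work is \citet{BCCF26}, which contains the only earlier proof of the characterization that we know. We keep its weighted objective, and its idea of mixing two auctions that are optimal for the same weight. We also use the observation behind its Proposition~B.2, that moving toward equal weights mixes the objective curve with the concave welfare curve. There it shows that contact sets grow. What we add is that contact points become \emph{bends}, and that the bends determine the other end of each optimal segment.

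Weighted sums of revenue and welfare go back at least to \citet{MS83}. They were studied for auctions by \citet{LS03}, \citet{DPPS12} and \citet{ST13}, and the optimality of reserve prices for such sums under regularity belongs to this line of work. \citet{MSY18} study efficient auctions under a revenue cap, which corresponds to favoring the buyers, and find that no reserve is used.

\xhdr{Ironing and majorization.}
Ironing is due to \citet{mye81}, and its reading in terms of revenue curves to \citet{BR89}. \citet{HR08} extended it to the buyers' surplus and introduced indirect Vickrey auctions. \citet{KMS21} study linear optimization under the feasibility constraint of \citet{bor91}. \citet{BHM26} present the symmetric quantile formulas for this problem, and note that strict concavity makes the optimum unique. The duality bound~\eqref{eq:duality} below is a standard argument in this literature. Its equality conditions parallel those of \citet{DM19} for persuasion.

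\section{Preliminaries}
\label{sec:prelim}

\xhdr{Environment.}
One item is offered to $n\ge1$ buyers with quasi-linear utilities and i.i.d.\ values drawn from $F$. The support of $F$ is an interval with endpoints $0\le v_L<v_H\le\infty$. There are no atoms, except for a possible mass $a\in[0,1)$ at $v_H$. The mean of $F$ is finite.\footnote{The excluded cases are degenerate. Suppose that the mean is infinite and the monopoly revenue is finite, the latter being assumed by \citet{BCCF26}. Then every mechanism that sells with positive probability has infinite surplus, and the frontier is the single point of Myerson's auction. The frontier is also a single point when $F$ is a point mass.}

\xhdr{Mechanisms.}
Mechanisms are ex-post feasible, Bayesian incentive compatible, interim individually rational and symmetric, and payments are non-negative. A buyer of value $v_L$ has zero interim utility. We write $\Pi$ for the expected revenue, $U$ for the buyers' total expected surplus, and $\Wel=\Pi+U$ for the welfare. The second-price auction $\SPA$ attains the optimal welfare $\OPT$. We denote its buyers' surplus by $U^+$.

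\xhdr{Pareto frontier.}
The attainable pairs $(\Pi,U)$ form a convex set, since we may randomize over mechanisms. Its undominated points form the \emph{Pareto frontier}. A frontier point is \emph{extreme} if it is not a convex combination of two other frontier points. The \emph{seller side} of the frontier is the part with $U\le U^+$, and the \emph{buyer side} is the part with $U\ge U^+$.

\subsection{Curves and Auctions in Quantile Space}

\xhdr{Posted prices.}
Each buyer has a uniform quantile $q\in(0,1]$ and value $v(q)$. The function $v$ is continuous, constant on $(0,a]$, and strictly decreasing on $Q\triangleq[a,1]\setminus\{0\}$. Offering the price $v(q)$, $q\in Q$, to one buyer yields revenue, welfare and surplus
\[
R(q)\triangleq q\,v(q),\qquad W(q)\triangleq\int_0^q v(t)\dd t,\qquad S(q)\triangleq W(q)-R(q).
\]
These formulas define continuous non-negative functions on $[0,1]$ that vanish at $0$, and $S$ is non-decreasing. If $q_m\in Q$ is the largest maximizer of $R$, then $v(q_m)$ is the \emph{lowest monopoly reserve}.

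When $v$ is differentiable, as \citet{BCCF26} assume, $R'(q)$ is the virtual value at $v(q)$, and $S'(q)=-qv'(q)$ is the reciprocal of the hazard rate. So \emph{regular} means that $R$ is concave, and \emph{anti-MHR} means that $S$ is concave. We take these as the definitions. Of MHR distributions we use only that they are regular.

\xhdr{Concave curves.}
A \emph{concave curve} is a continuous, non-decreasing, concave function $f$ on $[0,\infty)$ that vanishes at $0$ and is constant on $[1,\infty)$. It \emph{bends} at $q>0$ if it is not affine on any neighborhood of $q$. The set $\Bend(f)$ of such points is the support of the measure $\nu_f\triangleq-f''$ on $(0,1]$. (Supports and closed sets are relative to $(0,1]$.) Since $f(q)=\int\min\{q,t\}\dd\nu_f(t)$, Tonelli's theorem gives
\begin{equation}
\label{eq:swap}
\int f\dd\nu_g=\int g\dd\nu_f
\end{equation}
for any two concave curves. Two examples, extended as constants beyond $1$, are $W$ and $G(q)\triangleq1-(1-q)^n$. Note that $\Bend(W)=Q$.

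\xhdr{Accumulated allocation.}
For a mechanism, let $X(q)$ be the probability that the item goes to a buyer of quantile at most $q$. Such a buyer exists with probability $G(q)$, so $X\le G$.

Let $x(w)$ be the sum of the buyers' interim allocations at value $w$. By \citet{mye81}, $x$ is non-decreasing, and the interim payments at $w$ sum to $wx(w)-\int_{v_L}^w x$. Since $X(q)=\int_0^q x(v(t))\dd t$ on $[0,1]$, the function $X$ is a concave curve with $\Bend(X)\subseteq Q$. Moreover, $x(v(q))=\nu_X([q,1])$ for almost every $q$. In other words, $x$ is a superposition of the posted prices $v(t)$ with weights $\dd\nu_X(t)$. Payments are linear in $x$, and hence
\begin{equation}
\label{eq:payoffs}
\Pi=\int R\dd\nu_X,\qquad U=\int S\dd\nu_X .
\end{equation}

\begin{fact}
\label{fact:welfare}
If two mechanisms satisfy $X_1\le X_2$, then $\Wel_1\le\Wel_2$, with equality only if $X_1=X_2$.
\end{fact}

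\begin{proof}
By \eqref{eq:swap} and \eqref{eq:payoffs}, $\Wel=\int X\dd\nu_W$. The measure $\nu_W$ has support $Q$, and the continuous function $X$ is determined by its values on $Q$.
\end{proof}

\xhdr{Indirect Vickrey auctions.}
An indirect Vickrey auction \citep{HR08} has a set of permitted bids, called its \emph{bidding space}, and a reserve. The highest bid that meets the reserve wins, with ties broken by a uniformly random priority order. The winner pays the infimum of the permitted bids with which she would have won. If the bidding space is closed, it is a dominant strategy to round one's value down to a permitted bid, and to abstain if there is none.

For a non-empty closed set $D\subseteq Q$, let $\auc(D)$ be the auction whose bidding space is the closure of $v(D)$ and whose reserve is $v(\max D)$. Enlarging $D$ enlarges the bidding space and weakly lowers the reserve. If $1\in D$, then nobody abstains and the reserve can be replaced by zero. The auction $\auc(Q\cap(0,b])$, for $b\in Q$, is the second-price auction with reserve $v(b)$. In particular, $\auc(Q)=\SPA$.

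Let $G_D$ be the accumulated allocation of $\auc(D)$. For $d\in D$, buyers of quantile at most $d$ meet the reserve and outbid all other buyers, so $G_D(d)=G(d)$. Buyers in the same gap of $D\cup\{0\}$ bid alike, and those beyond $\max D$ abstain. Thus $G_D$ interpolates $G$ linearly between the points of $D\cup\{0\}$, and is constant after $\max D$. Comparing gap by gap, every concave curve $X\le G$ satisfies
\begin{equation}
\label{eq:compare}
X=G\text{ on }D\ \Longrightarrow\ X\ge G_D,
\qquad\qquad
\Bend(X)\subseteq D\ \Longrightarrow\ X\le G_D .
\end{equation}

\section{Characterizing the Pareto Frontier}
\label{sec:frontier}

We state the results in Section~\ref{sec:statements}, prove two lemmas in Section~\ref{sec:framework}, and deduce the results in Section~\ref{sec:proofs}.

\subsection{The Characterization}
\label{sec:statements}

\begin{theorem}[\citealp{BCCF26}]
\label{thm:main}
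For every number of buyers $n\ge1$:
\begin{enumerate}[label=(\roman*)]
\item If $F$ is regular and anti-MHR, each frontier point is realized by a second-price auction with reserve at most $v(q_m)$. The reserve is non-increasing in $U$.
\item If $F$ is anti-MHR, each extreme point is realized by an indirect Vickrey auction with reserve at most $v(q_m)$. As $U$ increases, the bidding space grows and the reserve does not increase.
\item If $F$ is MHR, the conclusions of (i) hold on the seller side. Each extreme point on the buyer side is realized by an indirect Vickrey auction with zero reserve, whose bidding space shrinks as $U$ increases.
\end{enumerate}
In (ii), and on the buyer side in (iii), each remaining point is realized by a lottery over two such auctions, with bidding spaces and reserves ordered in the same way.
\end{theorem}

Most of this holds for every $F$.

\begin{theorem}
\label{thm:general}
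For each side of the frontier there is a family $\chain$ of non-empty closed subsets of $Q$, totally ordered by inclusion, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item On the seller side every $D\in\chain$ contains $q_m$. On the buyer side every $D\in\chain$ contains $1$.
\item Each point of the side is realized by a lottery over two Pareto-optimal auctions $\auc(D)$ with $D\in\chain$. Each extreme point is realized by a single one.
\item Let $D,D'\in\chain$. If $\auc(D)$ and $\auc(D')$ realize points of the side, and the surplus of $\auc(D)$ is strictly closer to $U^+$, then $D'\subseteq D$.
\end{enumerate}
\end{theorem}

\subsection{Bends and Contact Points}
\label{sec:framework}

For $\lambda\in[0,1]$, define the weighted objective and its curve by
\[
J_\lambda\triangleq(1-\lambda)\Pi+\lambda U,\qquad L_\lambda\triangleq(1-\lambda)R+\lambda S .
\]
Call a function $f\colon[0,\infty)\to[0,\infty)$ a \emph{majorant} of $L_\lambda$ if it is non-decreasing and concave, and $f\ge L_\lambda$ on $Q$. The pointwise infimum $\bar L_\lambda$ of all majorants is again a majorant. Both $W$ and the constant $\max L_\lambda$ are majorants, so $\bar L_\lambda$ is a concave curve. Its sets of \emph{bends} and of \emph{contact points} are the closed sets
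\[
B_\lambda\triangleq\Bend(\bar L_\lambda),\qquad
C_\lambda\triangleq\{q\in Q:\bar L_\lambda(q)=L_\lambda(q)\}.
\]
The constant majorant shows that $C_\lambda$ contains every maximizer of $L_\lambda$ in $Q$. Furthermore,
\begin{equation}
\label{eq:BC}
\emptyset\ne B_\lambda\subseteq C_\lambda .
\end{equation}
Indeed, $\bar L_\lambda$ bends somewhere because it is not identically zero. If $q\notin C_\lambda$, then replacing $\bar L_\lambda$ by its chord on a short enough interval around $q$ gives another majorant. By minimality, $\bar L_\lambda$ is affine on that interval.

\begin{lemma}[Sandwich]
\label{lem:sandwich}
Both $\auc(B_\lambda)$ and $\auc(C_\lambda)$ maximize $J_\lambda$. The accumulated allocation $X$ of any maximizer satisfies $G_{B_\lambda}\le X\le G_{C_\lambda}$.
\end{lemma}

\begin{proof}
By \eqref{eq:swap} and \eqref{eq:payoffs}, every mechanism satisfies
\begin{equation}
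\label{eq:duality}
J_\lambda=\int L_\lambda\dd\nu_X
\ \le\ \int\bar L_\lambda\dd\nu_X
=\int X\dd\nu_{\bar L_\lambda}
\ \le\ \int G\dd\nu_{\bar L_\lambda}.
\end{equation}
The first inequality is tight exactly when $\Bend(X)\subseteq C_\lambda$. The second is tight exactly when $X=G$ on $B_\lambda$. By \eqref{eq:BC}, both $G_{B_\lambda}$ and $G_{C_\lambda}$ meet these two conditions. So the right-hand side is the maximum of $J_\lambda$, and every maximizer meets the two conditions. Now apply~\eqref{eq:compare}.
\end{proof}

\begin{lemma}[Nesting]
\label{lem:nesting}
If $\lambda<\mu\le\frac12$ or $\frac12\le\mu<\lambda$, then $C_\lambda\subseteq B_\mu$.
\end{lemma}

\begin{proof}
Since $L_{1/2}=W/2$, we have $L_\mu=(1-s)L_\lambda+\frac s2W$ for some $s\in(0,1]$. Hence $f\triangleq(1-s)\bar L_\lambda+\frac s2W$ is a majorant of $L_\mu$, and $f\ge\bar L_\mu$. Let $q\in C_\lambda$. Then $f(q)=L_\mu(q)$, so $f-\bar L_\mu$ attains its minimum value $0$ at $q$. If $\bar L_\mu$ were affine near $q$, this difference would be concave near $q$ with an interior minimum, and thus constant near $q$. Then $f$ would be affine near $q$. But $f$ bends at $q$, because $W$ does.
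\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Lambda=[0,\frac12]$ for the seller side and $\Lambda=[\frac12,1]$ for the buyer side. Let $\chain$ consist of the sets $B_\lambda$ and $C_\lambda$ for $\lambda\in\Lambda\cap(0,1)$, together with $C_0$ on the seller side or $C_1$ on the buyer side. By \eqref{eq:BC} and Lemma~\ref{lem:nesting}, $\chain$ is totally ordered, and its least member is $C_0$ or $C_1$, respectively.

\xhdr{Part (a).}
We have $q_m\in C_0$ and $1\in C_1$, since $q_m$ maximizes $L_0=R$ and $1$ maximizes $L_1=S$.

\xhdr{Part (b).}
Let $\mech$ realize a point of the side. Separating the attainable set from the open quadrant above this point shows that $\mech$ maximizes $J_\lambda$ for some $\lambda\in[0,1]$. We may take $\lambda\in\Lambda$. Indeed, $J_\lambda=(1-\lambda)\Wel+(2\lambda-1)U$, so comparing $\mech$ with $\SPA$ gives $(2\lambda-1)(U(\mech)-U^+)\ge0$. This settles the case $U(\mech)\ne U^+$. If $U(\mech)=U^+$, then $\mech$ has the payoffs of $\SPA$, and $\lambda=\frac12$ works.

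By Lemma~\ref{lem:sandwich} and Fact~\ref{fact:welfare}, the payoff pairs of $\auc(B_\lambda)$, $\mech$ and $\auc(C_\lambda)$ lie on one level line of $J_\lambda$, and
\[
\Wel(\auc(B_\lambda))\le\Wel(\mech)\le\Wel(\auc(C_\lambda)).
\]
\begin{itemize}[leftmargin=*]
\item If $\lambda\in\{0,1\}$, then $\auc(C_\lambda)$ matches $\mech$ in one payoff and is at least as good in the other. As $\mech$ is Pareto-optimal, they realize the same point.
\item If $\lambda=\frac12$, then $\bar L_\lambda=W/2$ and $B_\lambda=C_\lambda=Q$. By the sandwich, $\mech$ and $\auc(Q)$ realize the same point.
\item Otherwise, welfare is an affine coordinate on the line, so the point of $\mech$ lies between those of $\auc(B_\lambda)$ and $\auc(C_\lambda)$. Both auctions are Pareto-optimal, since both weights in $J_\lambda$ are positive. If the point of $\mech$ is extreme, it is therefore one of these two.
\end{itemize}

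\xhdr{Part (c).}
Some lottery over $\auc(D')$ and $\SPA$ has the same surplus as $\auc(D)$. Its welfare is at least that of $\auc(D')$. It is also at most that of $\auc(D)$, because $\auc(D)$ is Pareto-optimal. If $D\subseteq D'$, then $G_D\le G_{D'}$ by \eqref{eq:compare}, and Fact~\ref{fact:welfare} forces $G_D=G_{D'}$. This is impossible, as the two surpluses differ. Since $\chain$ is totally ordered, $D'\subseteq D$.
\end{proof}

Each of the two concavity assumptions now simplifies one side of the frontier.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $F$ is anti-MHR. Then $S$, extended as a constant beyond $1$, is its own majorant. So $C_1=Q$, and $\SPA$ maximizes $U$ by Lemma~\ref{lem:sandwich}. The whole frontier is thus the seller side, and (ii) follows from Theorem~\ref{thm:general}.

Suppose that $F$ is regular. Take a point on the seller side, with its weight $\lambda\le\frac12$ from the proof of part~(b). The function $L_\lambda=(1-2\lambda)R+\lambda W$ is concave. If $b$ is its largest maximizer, then $q\mapsto L_\lambda(\min\{q,b\})$ is a majorant, and $L_\lambda<L_\lambda(b)$ beyond $b$. Hence $C_\lambda$ is the interval $Q\cap(0,b]$, and $\auc(C_\lambda)$ is the second-price auction with reserve $v(b)$. By part~(a), $v(b)\le v(q_m)$.

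If $\lambda=0$, we saw that $\auc(C_\lambda)$ realizes the point. If $\lambda>0$, then $L_\lambda$ is strictly concave on $Q$. So the non-empty closed set $B_\lambda\subseteq C_\lambda$ contains the interior of $C_\lambda$, which gives $B_\lambda=C_\lambda$. Again $\auc(C_\lambda)$ realizes the point. Finally, raising the reserve of a second-price auction never helps a buyer, so a larger surplus requires a lower reserve.

These two cases together give (i). Since MHR distributions are regular, the second case also gives the seller side of (iii). The buyer side of (iii) and the statement on lotteries are contained in Theorem~\ref{thm:general}.
\end{proof}

The proof also shows that the auctions at extreme points are essentially unique. Any mechanism that realizes an extreme point has the same welfare as one end $\auc(D)$ of its sandwich, so $X=G_D$ by Fact~\ref{fact:welfare}. For $n\ge2$, $G$ is strictly concave and strictly increasing on $[0,1]$, and so $D=\{q\in(0,1]:G_D(q)=G(q)\}$ is determined by the point. The nesting therefore does not depend on how the auctions $\auc(D)$ are selected.

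\section{The Kalai--Smorodinsky and Nash Solutions}
\label{sec:bargaining}

Let $\Pi^*$ and $U^*$ be the largest attainable revenue and surplus, and write $\pi=\Pi/\Pi^*$ and $u=U/U^*$. The \emph{KS solution} \citep{KS75} is the frontier point with $\pi=u$. The \emph{Nash solution} \citep{nas50} maximizes the product of all $n+1$ utilities, or equivalently $\Pi U^n$. The \emph{cross-side Nash solution} maximizes $\Pi U$.

\begin{theorem}[{\citealp[Theorems 4.1 and 5.1--5.3]{BCCF26}}]
\label{thm:welfare}
The ratio $\Wel/\OPT$ obeys the following bounds.
\begin{enumerate}[label=(\roman*)]
\item It is at least $\frac12$ for the KS and cross-side Nash solutions.
\item If $F$ is regular and anti-MHR, it is at least $\frac n{n+1}$ for the KS solution, and at least $\frac{n-1}n$ for both Nash solutions.
\item There are MHR instances on which, as $n\to\infty$, it is at most $\frac12+o(1)$ for the KS and cross-side Nash solutions, and $o(1)$ for the Nash solution.
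\end{enumerate}
\end{theorem}

The lower bounds condense the original arguments, and the instance in (iii) is the original one. The main saving is that one inequality for posted prices gives all three upper bounds.

\begin{proof}
Since $\OPT\le\Pi^*+U^*$, every mechanism has $\Wel\ge\min\{\pi,u\}\cdot\OPT$.

\xhdr{Part (i).}
The KS solution is undominated, so it maximizes $\min\{\pi,u\}$. A fair lottery over the seller-optimal and buyer-optimal mechanisms shows that this maximum is at least $\frac12$. Next, let $(\Pi,U)$ maximize $\Pi U^k$, where $k\ge1$. Differentiating along the segment to any attainable pair $(\tilde\Pi,\tilde U)$ gives $\tilde\Pi/\Pi+k\tilde U/U\le k+1$. Hence $\pi\ge\frac1{k+1}$ and $u\ge\frac k{k+1}$. Take $k=1$.

\xhdr{Part (ii).}
We showed above that $\SPA$ has $u=1$. For i.i.d.\ regular values it has $\pi\ge\frac{n-1}n$, by the standard corollary of the theorem of \citet{BK96}. Running the seller-optimal mechanism with probability $\frac1{n+1}$, and $\SPA$ otherwise, gives $\min\{\pi,u\}\ge\frac n{n+1}$. For a maximizer of $\Pi U^k$, comparison with $\SPA$ gives $\min\{\pi,u\}\ge\pi u^k\ge\frac{n-1}n$.

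\xhdr{Part (iii).}
Let $n$ be large enough that $K\triangleq\frac12\sqrt{\ln n}\ge1$. Let values lie in $[0,K]$, with $\Pr[v\ge p]=e^{-p^2}$ for $p\in[0,K]$. The hazard rate is $2p$, and the mean $m$ lies in $[\frac12,1]$. The atom at $K$ has mass $n^{-1/4}$, so $\OPT=(1-o(1))K$. For $q\in Q$ and $p=v(q)$,
\[
\frac{R(q)}q=p,\qquad
\frac{S(q)}q=\int_0^{K-p}e^{-2ps-s^2}\dd s\le\min\Bigl\{m,\frac1{2p}\Bigr\}.
\]
Considering $p\le\sqrt K$ and $p>\sqrt K$ separately gives $R(q)/K+S(q)/m\le(1+K^{-1/2})\,q$. Integrate these bounds against $\nu_X$, using $\int q\dd\nu_X=X(1)\le1$. Every mechanism then satisfies
\[
U\le m,\qquad \Pi/K+U/m\le1+K^{-1/2}.
\]
Giving the item away at random shows that $U^*=m$. Therefore $\Wel\le(1-u)K+\sqrt K+1$. By the proof of (i), $u\ge\frac12$ for the KS and cross-side Nash solutions, and $u\ge\frac n{n+1}$ for the Nash solution.
\end{proof}

\begin{thebibliography}{99}

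\bibitem[Babaioff et~al.(2026)]{BCCF26}
M.~Babaioff, S.~Chen, Z.~Chen and Y.~Feng (2026).
Pareto-efficient multi-buyer mechanisms: Characterization, fairness and welfare.
arXiv:2602.11967.

\bibitem[Bergemann et~al.(2026)]{BHM26}
D.~Bergemann, T.~Heumann and S.~Morris (2026).
Information design and mechanism design: An integrated framework.
arXiv:2601.17267.

\bibitem[Border(1991)]{bor91}
K.~C. Border (1991).
Implementation of reduced form auctions: A geometric approach.
\emph{Econometrica}, 59(4).

\bibitem[Bulow and Klemperer(1996)]{BK96}
J.~Bulow and P.~Klemperer (1996).
Auctions versus negotiations.
\emph{American Economic Review}, 86(1).

\bibitem[Bulow and Roberts(1989)]{BR89}
J.~Bulow and J.~Roberts (1989).
The simple economics of optimal auctions.
\emph{Journal of Political Economy}, 97(5).

\bibitem[Diakonikolas et~al.(2012)]{DPPS12}
I.~Diakonikolas, C.~Papadimitriou, G.~Pierrakos and Y.~Singer (2012).
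Efficiency-revenue trade-offs in auctions.
arXiv:1205.3077.

\bibitem[Dworczak and Martini(2019)]{DM19}
P.~Dworczak and G.~Martini (2019).
The simple economics of optimal persuasion.
\emph{Journal of Political Economy}, 127(5).

\bibitem[Hartline and Roughgarden(2008)]{HR08}
J.~D. Hartline and T.~Roughgarden (2008).
Optimal mechanism design and money burning.
In \emph{ACM Symposium on Theory of Computing}.

\bibitem[Kalai and Smorodinsky(1975)]{KS75}
E.~Kalai and M.~Smorodinsky (1975).
Other solutions to Nash's bargaining problem.
\emph{Econometrica}, 43(3).

\bibitem[Kleiner et~al.(2021)]{KMS21}
A.~Kleiner, B.~Moldovanu and P.~Strack (2021).
Extreme points and majorization: Economic applications.
\emph{Econometrica}, 89(4).

\bibitem[Likhodedov and Sandholm(2003)]{LS03}
A.~Likhodedov and T.~Sandholm (2003).
Auction mechanism for optimally trading off revenue and efficiency.
In \emph{ACM Conference on Electronic Commerce}.

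\bibitem[Muto et~al.(2018)]{MSY18}
N.~Muto, Y.~Shirata and T.~Yamashita (2018).
Revenue-capped efficient auctions.
Toulouse School of Economics Working Paper 940.

\bibitem[Myerson(1981)]{mye81}
R.~B. Myerson (1981).
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1).

\bibitem[Myerson and Satterthwaite(1983)]{MS83}
R.~B. Myerson and M.~A. Satterthwaite (1983).
Efficient mechanisms for bilateral trading.
\emph{Journal of Economic Theory}, 29(2).

\bibitem[Nash(1950)]{nas50}
J.~F. Nash (1950).
The bargaining problem.
\emph{Econometrica}, 18(2).

\bibitem[Sundararajan and Talgam-Cohen(2013)]{ST13}
M.~Sundararajan and I.~Talgam-Cohen (2013).
Refine predictions ad infinitum?
arXiv:1302.6700.

\bibitem[Vickrey(1961)]{vic61}
W.~Vickrey (1961).
Counterspeculation, auctions, and competitive sealed tenders.
\emph{Journal of Finance}, 16(1).

\end{thebibliography}

\appendix

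\section{The Utility of the Lowest Type}
\label{apx:lowest}

The revenue and surplus formulas of \citet{BCCF26} give the lowest type zero utility, although their model requires only individual rationality and non-negative payments. Here we drop the normalization. Let $z$ be the sum of the buyers' interim utilities at value $v_L$. Then
\[
0\le z\le v_L\,x(v_L)\le v_L\,\nu_X(\{1\}),\qquad
\Pi=\int R\dd\nu_X-z,\qquad U=\int S\dd\nu_X+z .
\]
If $v_L=0$, nothing changes. Suppose that $v_L>0$.

\xhdr{The anti-MHR statements need the normalization.}
Let $n=2$, and let each value be $1$ plus a standard exponential variable. This distribution is regular and anti-MHR. Here $S(q)=q$, so $U=X(1)+z\le2$. Equality forces $\nu_X$ to be the unit mass at $1$, and forces $z=1$, so that $\Pi=0$. Giving the item away at random therefore realizes the extreme point $(0,2)$. A second-price auction with any reserve has $z=0$ and $U\le1$, and reaching $(0,2)$ from $\SPA$ requires removing bids. So part (i) of Theorem~\ref{thm:main} and the monotonicity in part (ii) would both fail.

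\xhdr{The MHR statement does not.}
We now have $J_\lambda=\int L_\lambda\dd\nu_X+(2\lambda-1)z$. For $\lambda<\frac12$, the bound in \eqref{eq:duality} is attained with $z=0$. Every maximizer thus has $z=0$, and the analysis is unchanged.

Let $n\ge2$. For $\lambda=\frac12$, a maximizer has $X=G_Q$. This curve has slope $0$ at $1$, so again $z=0$. For the buyer side, redefine $v(1)$ to be $0$ in the definitions of $R$, $S$ and $\auc(D)$. This leaves $W$ and every $G_D$ unchanged, and raises $L_\lambda(1)$ by $(2\lambda-1)v_L$. For $\lambda>\frac12$ we obtain $J_\lambda\le\int L_\lambda\dd\nu_X$, with equality exactly when $z=v_L\,\nu_X(\{1\})$. In that case \eqref{eq:payoffs} holds with the new $R$ and $S$.

Every $\auc(D)$ meets this equality condition. If $1$ is an isolated point of $D$, the lowest pool of buyers bids $0$ and pays nothing. Otherwise $\nu_X(\{1\})=0$. The bound in \eqref{eq:duality} is therefore still attained, and every maximizer meets the condition too. The new $L_\lambda$ is upper semicontinuous, which is all that the closedness of $C_\lambda$, the chord argument for \eqref{eq:BC} and the equality case of \eqref{eq:duality} require. So both lemmas, Theorem~\ref{thm:general} and Theorem~\ref{thm:main}(iii) follow as before.

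Finally, let $n=1$. The second-price auction now gives the item away, so the buyer side is a single point. A maximizer of $J_{1/2}$ always allocates, at an expected price in $[0,v_L]$. Its payoffs are those of a reserve in this range, and Theorem~\ref{thm:main}(iii) holds again.

\end{document}
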